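# Dissipation and Decoherence in Minisuperspace: A Sharp Threshold at Conformal Time π

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hu, Paz and Sinha treated minisuperspace as an open system, computing its dissipation to second order and adopting a Gaussian form for its decoherence. We study both effects in their closed Robertson-Walker model, to all orders in the coupling and with no cutoff on the inhomogeneous modes. The outcome depends on the conformal duration $T$ of the history. We prove

1) that for $T<\pi$ the final state of the inhomogeneous modes determines the whole history of their effective mass, and the dissipated energy lies between constant multiples of its second order value,

2) that for $T<\pi$ the modulus of the influence functional lies between two Gaussians in the $L^2$ distance between the mass histories, and

3) that all of these statements fail for every $T\ge\pi$, where there are histories with no dissipation and pairs of macroscopically different histories with no decoherence.

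The constants in 1) and 2) are uniform over any bounded set of histories.

## 1 Introduction

Minisuperspace quantum cosmology (Misner 1972) keeps a few homogeneous variables and discards infinitely many others. Hu, Paz and Sinha (1993), cited below as HPS, regard the discarded modes as an environment and give it two tasks. First, it takes up energy, and the amount decides whether the truncation is valid. Second, it keeps a record of the homogeneous variables, and this makes them classical.

In a closed universe neither effect can be taken for granted. Two massless quanta created back to back meet at the antipode after a conformal time $\pi$, and there they may be reabsorbed. We will show that this time is an exact threshold at any strength of the coupling.

### 1.1 Backreaction as a Test of the Truncation

Kuchař and Ryan (1989) tested one minisuperspace against a larger one. Sinha and Hu (1991) integrated out infinitely many modes of a scalar field, and required their energy to be small compared with the minisuperspace potential. Their calculation, reported in HPS, is of second order in the squared effective mass. Schander and Thiemann (2019) later organized quantum cosmological backreaction in an adiabatic expansion.

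A truncated expansion cannot tell whether dissipation is really present, since higher orders may cancel the leading one. Vachaspati (2022) argued that a homogeneous background leaves at most a discrete set of modes unexcited. The reflectionless potentials of Kay and Moses (1956) are exceptions (see Lombardo and Mazzitelli 2026), but they vary for an infinite time. On the three-sphere all the modes together form a discrete set, so the question arises already at finite times. We answer it in Sec. 2.

### 1.2 Does the Environment Always Keep a Record?

Decoherence in quantum cosmology (Zeh 1986, Kiefer 1987, Halliwell 1989) is measured by the influence functional $I$ of Feynman and Vernon (1963). For a free environment $I$ can be written exactly in terms of Bogoliubov coefficients (Calzetta and Mazzitelli 1990, Paz and Sinha 1991, 1992, Calzetta and Hu 1994). Its ultraviolet convergence was examined by Okamura (1996) and by Barvinsky et al (1999), who also evaluated it on inflationary backgrounds. A recent calculation for de Sitter branches is that of Nayeri (2026).

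The exact formula shows that two histories decohere when one creates particles relative to the other (see the review by Calzetta 2012). It does not say which pairs of histories do so, nor how $I$ depends on the distance between them. These questions are settled in Sec. 3.

### 1.3 From Open Systems to Inverse Scattering

Both problems lead to one question. The final state of mode $k$ is equivalent to a reflection coefficient at wave number $k$. Do its values at the integers determine a potential supported on an interval of length $T$?

In the Born approximation the sampling theorem gives the answer yes for $T<\pi$. Multiple reflection, however, doubles the bandwidth of the Wronskian which compares two potentials, so counting its zeros works only for $T<\pi/2$. The same length $\pi/2$ results, for integer wave numbers, from the completeness criterion of Horváth (2005), whose data are real values of the Weyl function. (See also Korotyaev 2020 on sampled phase shifts.)

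We reach $T<\pi$ by using a positivity property which follows from unitarity. The idea of pairing the difference of two spectral densities with the difference of their reciprocals comes from Nevanlinna-Pick interpolation with a degree constraint (Georgiou 1999, Byrnes, Georgiou and Lindquist 2001), which concerns finitely many points inside a disc. The use of the implicit function theorem in Sec. 2.4 is familiar from bilinear control, where Beauchard (2011) found a critical time for the local control of a wave equation. To our knowledge the uniqueness result of Sec. 2.2 and Theorems 1 to 3 are new.

## 2 Dissipation in Minisuperspace to All Orders

The model is that of HPS, a conformally coupled $\lambda\Phi^4$ field of mass $m$ in a closed Robertson-Walker universe. The system consists of the scale factor $a$ and the homogeneous mode $\chi_0$. As in HPS, terms of third and fourth order in the inhomogeneous amplitudes $f$ are dropped. For each $k=2,3,\dots$ the environment then has $k^2$ oscillators with Hamiltonian

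$$H_k=\tfrac12\pi_f^2+\tfrac12\,[k^2+q(\eta)]f^2,\qquad q=m^2a^2+\tfrac12\lambda\chi_0^2, \tag{2.1}$$

where $\eta\in[0,T]$ is conformal time. The environment sees the system only through $q$, so we call $q$ the history. It is real unless otherwise stated, and it is never assumed to be small or slowly varying.

We write $\|\cdot\|$ for the norm of $L^2(0,T)$. The space $H^1$ consists of functions with square integrable derivative, and $H^1_0$ of those which also vanish at both ends. We put

$$\hat g_j=\int_0^T g\,e^{-2ij\eta}\,d\eta .$$

For any $T$ one has Bessel's inequality $\sum_{j\in\mathbb Z}|\hat g_j|^2\le C\|g\|^2$. If $g$ is supported in an interval of length $\pi$, the sum equals $\pi\|g\|^2$ by Parseval's formula. The letters $c$ and $C$ denote positive constants which may change from line to line.

We first show that the final state determines $q$, and then turn this uniqueness into inequalities.

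### 2.1 Mode Functions and the Record

Let each oscillator start in the Gaussian state $\exp[-\overline{Z(k)}f^2/2]$, with $\Omega(k)=\mathrm{Re}\,Z(k)>0$. We call the state *admissible* if, for large $k$, $Z$ is the restriction of a function holomorphic outside a disc with

$$Z(k)=k+O(1/k),\qquad Z(-k)=-\overline{Z(k)}\quad(k\text{ real}). \tag{2.2}$$

The conformal vacuum $Z=k$ used by HPS is admissible. So is the ground state for any constant mass $\mu$,

$$Z(k)=\omega_k\equiv k\sqrt{1+\mu^2/k^2},$$

and so is an adiabatic vacuum $Z=W-iW'/2W$, with $W$ a WKB frequency of finite order.

Define the mode function $u(\eta,k)$ by

$$u''+(k^2+q)u=0,\qquad u(0)=1,\qquad u'(0)=-iZ. \tag{2.3}$$

The Schrödinger equation preserves the Gaussian form. At time $T$ the parameter $Z$ has become

$$z(k)=\frac{iu'(T,k)}{u(T,k)},\qquad \mathrm{Re}\,z=\frac{\Omega}{|u(T)|^2}, \tag{2.4}$$

where the second equation follows from the conserved Wronskian $\mathrm{Im}(u'\bar u)=-\Omega$. We call the sequence $z(2),z(3),\dots$ the *record* of the history. For two histories, integrating $(u_1'u_2-u_1u_2')'=-(q_1-q_2)u_1u_2$ gives

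$$z_1-z_2=\frac{Z_1-Z_2-i\int_0^T(q_1-q_2)u_1u_2\,d\eta}{u_1(T)u_2(T)}. \tag{2.5}$$

We need three consequences of the integral form of (2.3),

$$u(\eta)=\cos k\eta-\frac{iZ}{k}\sin k\eta-\frac1k\int_0^\eta\sin k(\eta-s)\,q(s)u(s)\,ds. \tag{2.6}$$

They hold for complex $q$ as well. Their constants depend only on $T$, on $Z$ and on a bound for $\|q\|$, and for ground states they are uniform over bounded $\mu$.

**i) Growth.** For complex $k$ of large modulus, Gronwall's inequality applied to $e^{-\eta|\mathrm{Im}\,k|}|u|$ shows that this quantity is bounded. Substitution in (2.6) and in its derivative gives

$$|u-e^{-ik\eta}|+\frac{|u'+ike^{-ik\eta}|}{|k|}\le\frac{C}{|k|}\,e^{\eta|\mathrm{Im}\,k|}. \tag{2.7}$$

After enlarging $C$, this also holds for every integer $k\ge2$.

**ii) Continuity.** Fix $k$. If $q_n\to q$ weakly in $L^2$ and $Z_n(k)\to Z(k)$, then $u_n\to u$ uniformly. Indeed the $u_n$ are bounded in $C^1$, and every uniform limit of a subsequence solves (2.6), whose solution is unique.

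**iii) Products.** For integer $k$, inserting (2.7) in (2.6) gives

$$u=e^{-ik\eta}\Big[1-\frac{i}{2k}\int_0^\eta q\,ds\Big]+\frac{i}{2k}e^{ik\eta}\int_0^\eta q\,e^{-2iks}ds+O(k^{-2}). \tag{2.8}$$

Multiply two such expansions and put $q_*=(q_1+q_2)/2$. For $v\in L^2$ one finds

$$k\Big[\int_0^Tv\,u_1u_2\,d\eta-\hat v_k\Big]=i\int_0^T\Big[q_*(\eta)\int_\eta^Tv\,ds-v(\eta)\int_0^\eta q_*\,ds\Big]e^{-2ik\eta}d\eta+O\Big(\frac{\|v\|}{k}\Big).$$

The bracket on the right has norm at most $C\|v\|$. By Bessel's inequality,

$$\sum_{k\ge2}k^2\Big|\int_0^Tv\,u_1u_2\,d\eta-\hat v_k\Big|^2\le C\|v\|^2. \tag{2.9}$$

### 2.2 The Record Determines the History

The central step is a statement about analytic functions. Let $U=\{k:\mathrm{Im}\,k\ge0,\ |k|\ge R\}$.

**Lemma.** *Let $T<\pi$. Let $D$ and $P$ be holomorphic in a neighborhood of $U$, with $|D|\le C$ and $|P|\le Ce^{2T\,\mathrm{Im}\,k}$ on $U$. Suppose that at the real points of $U$ the function $P$ is real and*

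$$\mathrm{Re}\,D=-\gamma P \tag{2.10}$$

*with $\gamma$ continuous and positive. If $D$ vanishes at the integers in $U$, then $D\equiv0$.*

*Proof.* Enlarging $R$, we may take it to be half an odd integer. Choose a nonzero smooth real even function $\varphi$ supported in $[-(\pi-T),\pi-T]$, and put $\Theta(k)=\int\varphi(t)e^{ikt}dt$. This entire function is real on the real axis, and for every $N$

$$|\Theta(k)|\le C_N(1+|k|)^{-N}e^{(\pi-T)|\mathrm{Im}\,k|}.$$

By (2.10), $P$ vanishes at the integers together with $D$. Therefore

$$G=\frac{D\,P\,\Theta^2}{\sin^2\pi k}$$

has no poles in $U$. On a semicircle $|k|=L$, with $L$ half an odd integer, we have $|\sin\pi k|\ge ce^{\pi\,\mathrm{Im}\,k}$. The exponential factors cancel, and $G$ decays on these semicircles faster than any power of $L$.

Apply Cauchy's theorem to $(k/R)^{2N}G$ on the half annulus $R\le|k|\le L$. Take the real part, use (2.10), and let $L\to\infty$. This gives

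$$\int_{k\in\mathbb R,\ |k|>R}\Big(\frac kR\Big)^{2N}\frac{\gamma P^2\Theta^2}{\sin^2\pi k}\,dk\ \le\ \pi R\max_{k\in U,\ |k|=R}|G|. \tag{2.11}$$

The integrand is nonnegative, and the right side does not depend on $N$. Letting $N\to\infty$ forces $P\Theta=0$ on both half lines. The zeros of $\Theta$ are isolated, so $P=0$ and $\mathrm{Re}\,D=0$ there.

By Schwarz reflection, $D$ now extends to a bounded holomorphic function on $|k|>R$. It is thus holomorphic at infinity, where its zeros accumulate. Hence $D\equiv0$. ∎

**Proposition.** *Let $T<\pi$.*

*(a) If $q_1,q_2\in L^2$, with possibly different admissible initial states, have $z_1(k)=z_2(k)$ for all large integers $k$, then $q_1=q_2$.*

*(b) Let $u$ belong to a history $q\in L^2$ and an admissible state. If $g\in L^2$ is real and $\int_0^Tg\,u^2d\eta=0$ for all large integers $k$, then $g=0$.*

*Proof.* For large $R$, (2.7) gives on $U$

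$$u=e^{-ik\eta}\,[1+O(1/k)],\qquad z=k+O(1). \tag{2.12}$$

In particular $z$ is holomorphic there. Continue $\Omega$ by $\Omega(k)=[Z(k)-Z(-k)]/2$ and define

$$p(k)=\frac{u(T,k)\,u(T,-k)}{\Omega(k)}.$$

By (2.7), $|p|\le Ce^{2T\,\mathrm{Im}\,k}$ on $U$. For real $k$, (2.2) implies $u(\eta,-k)=\overline{u(\eta,k)}$. It follows that $z(-k)=-\overline{z(k)}$, that $p$ is real with the sign of $k$, and that $\mathrm{Re}\,z=1/p$.

In case (a) put $D=z_1-z_2$, $P=p_1-p_2$ and $g=q_1-q_2$. Then (2.10) holds with $\gamma=1/(p_1p_2)$.

In case (b) consider the histories $q+\epsilon g$, and let $D$ and $P$ be the derivatives of $z$ and $p$ at $\epsilon=0$. The bounds on $z-k$ and $p$ are uniform for complex $|\epsilon|\le1$, so Cauchy's estimate gives the required bounds on $D$ and $P$. Differentiating $\mathrm{Re}\,z=1/p$ gives (2.10) with $\gamma=1/p^2$. By (2.5), $D=-i\,u(T)^{-2}\int g\,u^2d\eta$.

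In both cases $D$ vanishes at all large integers of either sign, and the Lemma gives $D\equiv0$. Hence, with $u_1=u_2=u$ in case (b),

$$\int_0^Tg\,u_1u_2\,d\eta=O(1/k)\qquad\text{throughout }U.$$

What remains is a uniqueness argument of Borg-Marchenko type (compare Simon 1999). Put $k=s+i\kappa$ with $\kappa\ge R$, and $g_\kappa=ge^{2\kappa\eta}$. By (2.12),

$$\Big|\int_0^Tg_\kappa e^{-2is\eta}d\eta\Big|\le\frac{C(\|g_\kappa\|+1)}{\sqrt{s^2+\kappa^2}}.$$

Square this and integrate over $s$. Plancherel's theorem gives $\|g_\kappa\|\le C\kappa^{-1/2}(\|g_\kappa\|+1)$, with $C$ independent of $\kappa$. Thus $\|g\|\le\|g_\kappa\|\to0$ as $\kappa\to\infty$. ∎

### 2.3 Energy of the Inhomogeneous Modes

Now let $q\in H^1$ be nonnegative. Put $w_k=\sqrt{k^2+q}$, and start the environment in its ground state, $Z=w_k(0)$. The backreaction term of HPS at time $T$ is $\sum_kk^2\langle H_k\rangle$. Its zero point part is, after renormalization, a function of the instantaneous values of $a$ and $\chi_0$, and we count it in the minisuperspace potential $V_0$. The dissipative part is the remainder,

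$$E[q]=\sum_{k\ge2}k^2\Big[\langle H_k\rangle-\tfrac12w_k(T)\Big]=\sum_{k\ge2}\frac{k^2\,|b_k(T)|^2}{4w_k(0)},\qquad b_k=u'+iw_ku. \tag{2.13}$$

Here we used $\langle f^2\rangle=|u|^2/2\Omega$, $\langle\pi_f^2\rangle=|u'|^2/2\Omega$ and the Wronskian. Since $b_k'=iw_kb_k+iw_k'u$ and $b_k(0)=0$,

$$E[q]=\sum_{k\ge2}\frac{1}{16w_k(0)}\Big|\int_0^Tq'e_k\,d\eta\Big|^2,\qquad e_k=\frac{k}{w_k}\,u\,e^{-i\theta_k},\qquad\theta_k=\int_0^\eta w_k\,ds. \tag{2.14}$$

We have $\theta_k=k\eta+O(1/k)$ and

$$e_k'=\frac{k}{w_k}(u'-iw_ku)e^{-i\theta_k}-\frac{q'}{2w_k^2}\,e_k .$$

So (2.7) gives, uniformly on bounded sets in $H^1$,

$$\|e_k-e^{-2ik\eta}\|_\infty\le C/k,\qquad\|e_k-e^{-2ik\eta}\|_{H^1}\le C. \tag{2.15}$$

Thus $E$ is finite. By dominated convergence, $E[\epsilon q]=\epsilon^2E_2[q]+o(\epsilon^2)$, where

$$E_2[q]=\sum_{k\ge2}\frac{1}{16k}\Big|\int_0^Tq'e^{-2ik\eta}d\eta\Big|^2. \tag{2.16}$$

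This is the dissipated energy at the order retained by HPS.

**Theorem 1.** *(a) Let $T<\pi$ and $B>0$. There are $c,C>0$, depending only on $T$ and $B$, such that*

$$c\,E_2[q]\le E[q]\le C\,E_2[q] \tag{2.17}$$

*for all $q\ge0$ with $\|q\|_{H^1}\le B$. Moreover $E[q]=0$ only if $q$ is constant.*

*(b) Let $T\ge\pi$. Then there are nonnegative histories in $H^1$ with $E_2=0<E$. For every $\mu>0$ there are also positive histories, arbitrarily close to the constant $\mu^2$ in $H^1$, with $E=0<E_2$.*

*Proof of (a).* Define the norm

$$\|h\|_-^2=\sum_{j\in\mathbb Z}\frac{|\hat h_j|^2}{1+|j|}.$$

We show that $E$ and $E_2$ are both comparable to $\|q'\|_-^2$.

Since $T<\pi$, any $\zeta\in H^1(0,T)$ extends to a function of period $\pi$ by linear interpolation on $[T,\pi]$. Parseval's formula and two uses of the Cauchy-Schwarz inequality then give

$$\Big|\int_0^Th\,\zeta\,d\eta\Big|\le C\,\|h\|_-\,\|\zeta\|_\infty^{1/2}\,\|\zeta\|_{H^1}^{1/2}. \tag{2.18}$$

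Combining this with (2.15), we obtain

$$\Big|\int_0^Th\,e_k\,d\eta-\hat h_k\Big|\le C\,k^{-1/2}\|h\|_-. \tag{2.19}$$

Substitution in (2.14) proves $E\le C\|q'\|_-^2$.

Suppose the opposite bound fails. Then there are nonconstant $q_n$ in the stated set such that $h_n=q_n'/\|q_n'\|_-$ satisfies

$$\sum_{k\ge2}\frac1k\Big|\int_0^Th_n\,e_k^{(n)}d\eta\Big|^2\to0. \tag{2.20}$$

By (2.19), for every $K\ge2$,

$$\limsup_{n\to\infty}\ \sum_{k>K}\frac{|\hat h_{n,k}|^2}{k}\le\frac CK .$$

As $h_n$ is real and $\|h_n\|_-=1$, we reach a contradiction once we show that each fixed Fourier coefficient of $h_n$ tends to zero along a subsequence.

Pass to a subsequence with $q_n\to q$ uniformly. The norms $\|q_n'\|_-$ are bounded, so $E[q_n]\to0$. By (2.13), the continuity property and the derivative of (2.6), the limit history has $b_k(T)=0$ for all $k$. Its record is therefore $z(k)=w_k(T)$. This is also the record of the constant history $q(T)$ started in its own ground state. By part (a) of the Proposition, $q$ is a constant $\mu^2$.

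It follows that $e_k^{(n)}\to(k/\omega_k)e^{-2i\omega_k\eta}$ uniformly, with bounded $H^1$ norm, for each $k$. Consider the entire functions

$$y_n(\omega)=\int_0^Th_n\,e^{-2i\omega(\eta-T/2)}d\eta .$$

By (2.18), $|y_n|\le C(1+|\omega|)^{1/2}e^{T|\mathrm{Im}\,\omega|}$. A subsequence therefore converges locally uniformly to an entire function $y$ with the same bound. By (2.18) and (2.20), $y(\pm\omega_k)=0$ for all $k\ge2$, so $y$ has at least $2L-O(1)$ zeros in $|\omega|\le L$.

If $y$ were not identically zero, Jensen's formula would give $2L\le(2T/\pi)L+O(\ln L)$. This is false for $T<\pi$. Hence $y\equiv0$ and $|\hat h_{n,j}|=|y_n(j)|\to0$, which is the contradiction we wanted.

The same argument, with $e^{-2ik\eta}$ in place of $e_k$ and $k$ in place of $\omega_k$, shows that $E_2$ is comparable to $\|q'\|_-^2$. ∎

The criterion of HPS for the validity of the minisuperspace approximation is $E\ll|V_0|$. For fixed $T<\pi$ and $B$, Theorem 1 shows that $E/|V_0|$ tends to zero if and only if $E_2/|V_0|$ does. The exact criterion can thus be tested from the Fourier coefficients of the history, even where perturbation theory in $q$ is not accurate.

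### 2.4 Histories without Dissipation

We now prove part (b). It suffices to take $T=\pi$, since continuing a history by a constant changes neither $E$ nor $E_2$.

First let $q=\epsilon\sin^2\eta$. This is the mass term $m^2a^2$ over the whole life of a closed radiation dominated universe. Since $q'=\epsilon\sin2\eta$, we have $E_2=0$. Here $Z=k$, and the terms displayed in (2.8) are exact to first order in $\epsilon$. For $k\ge3$ they give

$$\int_0^\pi q\,u\,e^{-ik\eta}d\eta=-\frac{i\epsilon^2}{2k}\int_0^\pi\eta\sin^2\eta\;e^{-2ik\eta}d\eta+O(\epsilon^3)=-\frac{\pi\epsilon^2}{8k^2(k^2-1)}+O(\epsilon^3).$$

By (2.5) with $q_2=0$, we have $z(3)\ne3$ for small $\epsilon>0$. Hence $E>0$.

Next fix $\mu>0$. Take $q_1=\mu^2+v$ with $v\in H^1_0(0,\pi)$, together with $q_2=\mu^2$ and $Z=\omega_k$. By (2.5), $E[q_1]=0$ exactly when the sequence

$$\mathcal F(v)=\Big(k\int_0^\pi v\,u_1\,e^{-i\omega_k\eta}d\eta\Big)_{k\ge2}$$

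vanishes. By (2.9), $\mathcal F$ is a locally bounded map from complex $H_0^1$ into $\ell^2$. Its components are holomorphic, so it is holomorphic, and its restriction to real $v$ is $C^1$. The derivative at zero is

$$A_\mu v=\Big(k\int_0^\pi v\,e^{-2i\omega_k\eta}d\eta\Big)_{k\ge2}.$$

We claim that $A_\mu$ maps real $H_0^1$ onto complex $\ell^2$. The map $A_0$ lists the Fourier coefficients of $v'$ with $k\ge2$, divided by $2i$. It is onto, and its kernel consists of those $v$ with $v'$ in the span of $\cos2\eta$ and $\sin2\eta$. By (2.9), $A_\mu-A_0$ is bounded on $L^2$, hence compact on $H_0^1$. Thus $A_\mu$ has real Fredholm index 2, and it is enough to show that its kernel has dimension at most 2.

For $v$ in this kernel put

$$y(\omega)=\int_0^\pi v'e^{-2i\omega(\eta-\pi/2)}d\eta,\qquad S(\omega)=\frac{\omega\,\sin\pi\nu}{\nu(\nu^2-1)},\qquad\nu^2=\omega^2-\mu^2 .$$

The function $S$ is entire. Its zeros are simple and lie at $0$ and $\pm\omega_k$ for $k\ge2$, and $y$ vanishes at all of them. On large circles $|\omega|=L$, with $L$ half an odd integer, we have $|S|\ge cL^{-2}e^{\pi|\mathrm{Im}\,\omega|}$. By the Riemann-Lebesgue lemma, $y=o(e^{\pi|\mathrm{Im}\,\omega|})$. So $y/S$ is entire and $o(L^2)$ on these circles, and must be a polynomial of degree at most one. Since $y$ determines $v$, and real functions independent over $\mathbb R$ are independent over $\mathbb C$, the claim follows.

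By the implicit function theorem, the solutions of $\mathcal F(v)=0$ near zero form a two dimensional manifold tangent to $\ker A_\mu$. These give positive histories with $E=0$.

If $E_2$ also vanished on a neighborhood of zero in this manifold, we would have $\ker A_\mu=\ker A_0$. Then $\int_0^\pi\sin2\eta\,e^{-2i\omega_k\eta}d\eta$ would vanish for all $k\ge2$, which requires every $\omega_k$ to be an integer. This is false for large $k$, and the proof of Theorem 1 is complete. ∎

## 3 Decoherence of Minisuperspace Histories

We turn to the second task of the environment. In this section both histories start from the same admissible state, and $q$ may have either sign.

### 3.1 Modulus of the Influence Functional

The influence functional $I[q_1,q_2]$ is the overlap of the two final states of the environment. Its modulus, which needs no renormalization, controls the suppression of interference. For one oscillator the Gaussian integral gives

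$$|\langle\psi_2|\psi_1\rangle|^{-4}=1+\frac{|z_1-z_2|^2}{4\,\mathrm{Re}\,z_1\,\mathrm{Re}\,z_2}.$$

Write $|I|=e^{-\Gamma}$. By (2.4) and (2.5),

$$\Gamma[q_1,q_2]=\frac14\sum_{k\ge2}k^2\ln\Big[1+\frac{|F_k(q_1-q_2)|^2}{4\Omega(k)^2}\Big],\qquad F_k(g)=\int_0^Tg\,u_1u_2\,d\eta. \tag{3.1}$$

This is the known Bogoliubov formula mentioned in Sec. 1.2. By (2.7),

$$|F_k(g)-\hat g_k|\le C\|g\|/k. \tag{3.2}$$

On a bounded set of histories the arguments of the logarithms are bounded, and $\Omega(k)/k$ is bounded above and below. Therefore

$$c\sum_{k\ge2}|F_k(q_1-q_2)|^2\le\Gamma\le C\sum_{k\ge2}|F_k(q_1-q_2)|^2. \tag{3.3}$$

### 3.2 Decoherence and Recoherence

**i) Decoherence.** Before the threshold every difference between two histories is recorded, with a strength set by their distance.

**Theorem 2.** *Let $T<\pi$ and $B>0$, and fix an admissible state. There are $c,C>0$ such that, whenever $\|q_1\|,\|q_2\|\le B$,*

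$$\exp\big(-C\|q_1-q_2\|^2\big)\le|I[q_1,q_2]|\le\exp\big(-c\|q_1-q_2\|^2\big). \tag{3.4}$$

*Proof.* The left inequality follows from (3.2), (3.3) and Bessel's inequality.

Suppose the right one fails. Then there are pairs with $q_1^{(n)}-q_2^{(n)}=t_ng_n$, where $t_n>0$ and $\|g_n\|=1$, such that $\sum_k|F_k^{(n)}(g_n)|^2\to0$. Pass to a subsequence along which $t_n\to t$, and $q_1^{(n)}$, $q_2^{(n)}$, $g_n$ converge weakly to $q_1$, $q_2$, $g$. By (3.2),

$$\limsup_{n\to\infty}\ \sum_{k>K}|\hat g_{n,k}|^2\le C/K .$$

The functions $g_n$ are real and each of their Fourier coefficients converges. Parseval's formula therefore shows that $g_n\to g$ in norm, so $\|g\|=1$. By the continuity of the mode functions,

$$q_1-q_2=tg,\qquad\int_0^Tg\,u_1u_2\,d\eta=0\quad\text{for all }k\ge2 .$$

If $t>0$, two different histories have the same record, contrary to part (a) of the Proposition. If $t=0$, then $u_1=u_2$, and we contradict part (b). ∎

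For rapidly varying differences the rate is universal. Suppose that in the notation above $g_n\to0$ weakly. Then $F_k^{(n)}(g_n)-\hat g_{n,k}$ tends to zero for each $k$, and by (3.2) it does so in $\ell^2$. The sum $\sum_{k\ge2}|\hat g_{n,k}|^2$ tends to $\pi/2$, and its weight moves to large $k$, where the logarithm in (3.1) is linear and $\Omega/k\to1$. Hence

$$\frac{\Gamma}{\|q_1-q_2\|^2}\to\frac{\pi}{32}. \tag{3.5}$$

This is the local form familiar from weak field particle creation (Zel'dovich and Starobinsky 1977). Here it holds about any background.

**ii) Recoherence.** From the threshold on, every history is the midpoint of pairs which the environment cannot tell apart.

**Theorem 3.** *Let $T\ge\pi$ and $q\in L^2(0,T)$, and fix an admissible state. For every interval $J\subset[0,T]$ of length $\pi$ and every $\rho>0$ there is a real $v\in H_0^1(J)$, extended by zero, such that*

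$$\max|v|=\rho,\qquad|I[q+v,\,q-v]|=1. \tag{3.6}$$

*Proof.* Let $X_N$ be the space of real trigonometric polynomials $\sum_{|j|\le N}c_je^{2ij\eta}$ on $J$ which vanish at its ends. By periodicity this is one condition, so $\dim X_N=2N$. Let $u_\pm$ be the mode functions of $q\pm v$. The map

$$v\mapsto\Big(\int_Jv\,u_+u_-\,d\eta\Big)_{2\le k\le N}$$

from $X_N$ to $\mathbb R^{2N-2}$ is continuous. It is odd, because changing the sign of $v$ exchanges $u_+$ and $u_-$. The Borsuk-Ulam theorem says that a continuous odd map from $S^n$ to $\mathbb R^d$ with $d\le n$ has a zero. Applied to the sphere $\max|v|=\rho$ in $X_N$, it gives a zero $v_N$.

The histories $q\pm v_N$ are bounded in $L^2$ independently of $N$. Hence (2.9) gives

$$\sum_{k=2}^Nk^2|\hat v_{N,k}|^2\le C,$$

with $C$ independent of $N$. The coefficients with $k>N$ vanish, and $|\hat v_{N,1}|\le\pi\rho$. So $v_N$ is bounded in $H_0^1(J)$.

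A subsequence converges uniformly to some $v\in H_0^1(J)$, and $\max|v|=\rho$. By continuity, $\int_Jv\,u_+u_-\,d\eta=0$ for every $k\ge2$. Equation (3.1) then gives $\Gamma=0$. ∎

These pairs are realized in minisuperspace. Let $m>0$, let $a,\chi_0\in H^1$ with $a>0$ on the closure of $J$, and take any $\rho<\min_Jm^2a^2$. The scale factors $a_\pm=(a^2\pm v/m^2)^{1/2}$, with the same $\chi_0$, have finite action and the same end points. They can differ by an amount comparable to the smallest radius on $J$, yet the environment does not suppress their interference at all.

### 3.3 WKB Branches

In the reduced density matrix of HPS, the term belonging to two WKB branches carries the overlap of the environment states transported along two classical trajectories. Suppose that both start in the ground state of mass $\mu$, with $\mu=0$ for the conformal vacuum. Let their durations be $T_1$ and $T_2$.

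For branches with the same time orientation, extend the shorter history into the past by the constant $\mu^2$. This changes only a phase. If $\max(T_1,T_2)<\pi$, Theorem 2 bounds the interference between the branches on both sides.

For an expanding and a contracting branch, one of the states is complex conjugated. Since $H_k$ is real, the transpose of the evolution operator $\mathcal U_2$ describes the time reversed history. The overlap $\langle0|\mathcal U_2^{\rm tr}\mathcal U_1|0\rangle$ is therefore the vacuum amplitude for $q_1$ followed by the reverse of $q_2$. Apply Theorem 2 to this joined history and the constant $\mu^2$. For $T_1+T_2<\pi$ it shows that $\Gamma$ is comparable to

$$\int_0^{T_1}(q_1-\mu^2)^2d\eta+\int_0^{T_2}(q_2-\mu^2)^2d\eta .$$

Within one branch, let $q_r$ be the history which reaches the point $r$ of minisuperspace, referred as above to a common interval of length $T<\pi$. Suppose $r\mapsto q_r$ is differentiable into $L^2$. Then (3.1), (3.2) and dominated convergence give $\Gamma[q_{r+\xi},q_{r-\xi}]=\sigma_{mn}\xi^m\xi^n+o(|\xi|^2)$, where

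$$\sigma_{mn}\xi^m\xi^n=\sum_{k\ge2}\frac{k^2}{4\Omega^2}\Big|\int_0^T\xi^m\partial_mq_r\;u^2\,d\eta\Big|^2\ \ge\ 4c\,\|\xi^m\partial_mq_r\|^2 \tag{3.7}$$

and $c$ is the constant in (3.4). This gives, to leading order in $\xi$, the Gaussian modulus which HPS assume in computing the Wigner function. Its coefficient is strictly positive in every direction which changes the mass history to first order.

## 4 Irreversibility in a Finite Universe

Up to conformal time $\pi$ the discrete environment behaves as the open system picture requires. Every variation of the effective mass dissipates energy, and every difference between mass histories is recorded. No cancellation among higher orders can undo either effect. From time $\pi$ on, both effects can vanish exactly, although infinitely many modes are coupled to the system.

The proofs of Theorems 2 and 3 use only that $q$ is real, that all large integers $k$ occur, and that the multiplicities are comparable to $k^2$. They therefore apply also to the gravitons which the scalar field of HPS was meant to imitate, in the rescaled canonical variables where the Hamiltonian has the form (2.1). In that case $q=-1-a''/a$, $k\ge3$, and the multiplicity is $2(k^2-4)$.

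The results have several limits. They are exact for the Hamiltonian (2.1), and do not include the self interaction of the inhomogeneous modes. The lower constants come from compactness arguments, so we have not determined how they depend on $B$ and on $\pi-T$. We make no claim for states outside the class (2.2), and have not shown that the no-boundary state of a massive field belongs to it.

Finally, the bounds for $T<\pi$ hold for all histories in the stated classes, including solutions of the equations of motion. The dissipationless and recoherent histories for $T\ge\pi$ are paths in the sum over histories, and we do not claim that they solve those equations. They show that an argument for dissipation or decoherence in an older closed universe must use the dynamics of the system, a coarse graining of its histories, or interactions within the environment.

## References

A. O. Barvinsky, A. Yu. Kamenshchik, C. Kiefer and I. V. Mishakov, Nucl. Phys. **B551**, 374 (1999)

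K. Beauchard, J. Differential Equations **250**, 2064 (2011)

C. I. Byrnes, T. T. Georgiou and A. Lindquist, IEEE Trans. Automat. Control **46**, 822 (2001)

E. Calzetta, "Chaos, Decoherence and Quantum Cosmology", arXiv:1205.1841 (2012)

E. Calzetta and B. L. Hu, Phys. Rev. **D49**, 6636 (1994)

E. Calzetta and F. D. Mazzitelli, Phys. Rev. **D42**, 4066 (1990)

R. P. Feynman and F. L. Vernon, Ann. Phys. (N. Y.) **24**, 118 (1963)

T. T. Georgiou, IEEE Trans. Automat. Control **44**, 631 (1999)

J. J. Halliwell, Phys. Rev. **D39**, 2912 (1989)

M. Horváth, Ann. Math. **162**, 885 (2005)

B. L. Hu, J. P. Paz and S. Sinha, "Minisuperspace as a Quantum Open System", in *Directions in General Relativity*, Vol. 1, eds. B. L. Hu, M. P. Ryan and C. V. Vishveshwara (Cambridge University Press, 1993)

I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956)

C. Kiefer, Class. Quant. Grav. **4**, 1369 (1987)

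E. L. Korotyaev, "Discretization of Inverse Scattering on a Half Line", arXiv:2007.07870 (2020)

K. Kuchař and M. P. Ryan, Phys. Rev. **D40**, 3982 (1989)

F. C. Lombardo and F. D. Mazzitelli, "Shortcuts to Adiabaticity, Unexciting Backgrounds, and Reflectionless Potentials", arXiv:2601.11256 (2026)

C. W. Misner, in *Magic Without Magic*, ed. J. Klauder (Freeman, San Francisco, 1972)

A. Nayeri, "Inflationary Branch Decoherence and the Cosmological Arrow of Time", arXiv:2602.21263 (2026)

T. Okamura, "On Divergence of Decoherence Factor in Quantum Cosmology", arXiv:gr-qc/9602042 (1996)

J. P. Paz and S. Sinha, Phys. Rev. **D44**, 1038 (1991); **D45**, 2823 (1992)

S. Schander and T. Thiemann, "Quantum Cosmological Backreactions I", arXiv:1906.08166 (2019)

B. Simon, Ann. Math. **150**, 1029 (1999)

S. Sinha and B. L. Hu, Phys. Rev. **D44**, 1028 (1991)

T. Vachaspati, "Unexciting Classical Backgrounds", arXiv:2201.02196 (2022)

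H. D. Zeh, Phys. Lett. **A116**, 9 (1986)

Ya. B. Zel'dovich and A. A. Starobinsky, JETP Lett. **26**, 252 (1977)
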